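\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\R}{\mathbf R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\lx}{\lessapprox}
\newcommand{\I}{\mathcal I}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}

\begin{document}
\title{\bf Global well-posedness of the two-dimensional Dirac-Klein-Gordon system in the optimal range of Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Dirac-Klein-Gordon system in two space dimensions is globally well-posed for arbitrarily large data in $H^s\times H^r\times H^{r-1}$ whenever $\max(\frac14,s)<r<\min(\frac34+2s,1+s)$. This covers every $s>-\frac14$, and so includes spinors of infinite charge. Outside the closure of this region the flow of the massless system is not twice differentiable, even locally in time. The proof uses the flux of charge through null planes. Together with a plane wave decomposition, the flux gives a bound for the scalar field which is linear in the charge. It also controls the interaction of the large low frequency part of the spinor with high frequencies.
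\end{abstract}

\section{Introduction and main results}
We study the system
\begin{equation}\label{DKG}
i(\partial_t+\alpha\cdot\nabla)\psi+M\beta\psi=-\phi\beta\psi,\qquad
(-\partial_t^2+\Delta)\phi+m\phi=-\la\beta\psi,\psi\ra
\end{equation}
for $\psi:\R^{1+2}\to\mathbf C^2$ and $\phi:\R^{1+2}\to\R$, with data
\[
(\psi,\phi,\partial_t\phi)(0)=(\psi_0,\phi_0,\phi_1)\in\E^{s,r}:=H^s\times H^r\times H^{r-1}.
\]
The constants $M,m$ are real, and $\alpha^1,\alpha^2,\beta$ are pairwise anticommuting hermitian $2\times2$ matrices whose squares are the identity. The charge $\|\psi(t)\|_{L^2}^2$ is conserved. The energy has no sign.

After earlier work of Bournaveas \cite{B}, D'Ancona, Foschi and Selberg \cite{AFS1} used the null structure they had found in \cite{AFS} to prove local well-posedness for
\begin{equation}\label{AFSrange}
s>-\tfrac15,\qquad \max(\tfrac14+\tfrac{|s|}2,s)<r<\min(\tfrac34+2s,\tfrac34+\tfrac{3s}2,1+s).
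\end{equation}
They showed that their bilinear estimates fail outside the closure of this set, and suggested that there is no well-posedness for $s<-\frac14$. Gr\"unrock and Pecher \cite{GP} proved global well-posedness for large data if $s\ge0$ and $r=s+\frac12$. Selberg and Tesfahun \cite{ST} showed that these solutions are unconditionally unique. For scattering of small solutions see \cite{BB,DW}. To our knowledge, the published large data global results with $s<0$ all concern one space dimension. There Selberg \cite{S}, Tesfahun \cite{T} and Candy \cite{C} reached first $s>-\frac18$ and then $s>-\frac16$, while the local theory extends to $s>-\frac12$.

We prove global well-posedness in two dimensions for all $s>-\frac14$, in a region which strictly contains (\ref{AFSrange}) and is optimal up to its boundary.

The idea is as follows. For $s<0$, the part of $\psi$ below a large frequency $N$ should carry a charge $Q\approx N^{2|s|}$. The iteration in \cite{GP} bounds $\phi$ exponentially in $Q$. We use instead that the flux of charge through a null plane is at most $Q$, however large $\phi$ is. This bounds $\phi$ \emph{linearly} in $Q$, in a norm which also measures its angular distribution. A field of this size is a small perturbation, for unit time, of the Dirac equation at frequencies $\gg Q^2$. The resulting condition $N\gg Q^2$ is exactly $s>-\frac14$. The frequencies below $N$ are never treated perturbatively, and the argument is closed by a downward induction on $N$.

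Several ingredients are borrowed. The null structure and its use through duality come from \cite{AFS}. Pairing plane waves with energy on null planes is the idea behind Tataru's null frame spaces \cite{Ta}, which were applied to small solutions of cubic Dirac equations in \cite{BH,BC}. In one dimension, the local conservation of charge was used for a priori bounds by Delgado \cite{D}. Splitting at a large frequency goes back to Bourgain \cite{Bo}, and for this system to \cite{S}. Inserting the equation in nonresonant interactions is a version of Shatah's normal form method \cite{Sh}.

\medskip
We now fix the notation. We write $\zeta=(\tau,\xi)$, denote the space-time Fourier transform by $\tilde u$, and call $d=1+||\tau|-|\xi||$ the modulation. Unspecified integrals and the scalar product $(\cdot,\cdot)$ are taken over $\R^{1+2}$. The numbers $\lambda,\mu,\nu,n,N,L\ge1$ are dyadic. The multiplier $P_{\le\lambda}$ has a smooth radial symbol which is $1$ for $|\zeta|\le\lambda$ and $0$ for $|\zeta|\ge2\lambda$; it is zero if the index is less than $1$. We put $P_\lambda=P_{\le\lambda}-P_{\le\lambda/2}$, $u_\lambda=P_\lambda u$, and so on. Thus \emph{frequency} refers to $\la\zeta\ra$, and \emph{spatial frequency} to $\la\xi\ra$.

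The relation $a\lx b$ means $a\le C_\epsilon\lambda^\epsilon b$ for every $\epsilon>0$, where $\lambda$ is the largest frequency in the estimate. The constants in hypotheses such as $\nu\ls\lambda$ are arbitrary but fixed, and the other constants may depend on them.

For scalar functions we use
\[
\|u\|_{H^{r,b}}=\|\la\xi\ra^rd^b\tilde u\|_{L^2},\qquad
\|u\|_{\mathcal H^{r,b}}=\|\la\zeta\ra\la\xi\ra^{r-1}d^b\tilde u\|_{L^2},
\]
and we put $H=H^{0,1/2}$ and $\|u\|_{B^r}=\sup_\mu\mu^r\|u_\mu\|_H$. A $\mu$-\emph{plate} is a set $\Theta=\{\xi:\mu\le\la\xi\ra<2\mu,\ \xi/|\xi|\in\kappa\}$, where $\kappa$ is an arc of length $\mu^{-1/2}$. The angular norm mentioned above is
\[
\|u\|_A=\sup_{\mu,\Theta}\mu^{3/4}\|1_\Theta(D)u\|_H .
\]
It satisfies $\|u\|_H\ls\|u\|_A\ls\|u\|_{H^{3/4,1/2}}$.

For spinors and $b\in\{\frac14,\frac12,\frac34\}$ we put
\[
\|z\|_{X^b}=\|d^{\,b-1/2}\la\tau+\alpha\cdot\xi\ra^{1/2}\tilde z\|_{L^2},\qquad X=X^{1/2}.
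\]
For $\omega\in S^1$ let $\Pi(\omega)=\frac12(I+\alpha\cdot\omega)$. The null plane $\Sigma_{\omega,c}=\{t-x\cdot\omega=c\}$ carries the coordinates $t$, $x'=x\cdot\omega^\perp$ and the measure $dt\,dx'$. The flux norms are
\[
\|z\|_{S_0}=\sup_t\|z(t)\|_{L^2}+\sup_{\omega,c}\|\Pi(-\omega)z\|_{L^2(\Sigma_{\omega,c})},\qquad
\|z\|_S=\|z\|_{S_0}+\|z\|_{L^2}.
\]
Let $\|G\|_{S_0'}$ be the supremum of $\int|\la G,w\ra|$ over Borel functions with $\|w\|_{S_0}\le1$, and let $\|\cdot\|_*$ be the norm of $S_0'+L^2$. Testing with mollified densities on planes gives $\|z\|_S\sim\sup_{\|G\|_*\le1}|(z,G)|$ for $z\in H^1(\R^3)$. Finally we define the interaction seminorm
\[
\|z\|_{\I_\lambda}=\sup\Big|\int\varphi\la\beta v,z\ra\Big| .
\]
The supremum is taken over $\|\varphi\|_H\le1$ and $\|v\|_{X^{1/4}}\le1$, with both Fourier transforms supported in $\lambda/\Gamma\le\la\zeta\ra\le\Gamma\lambda$. The constant $\Gamma\ge64$ is fixed in the proof of Proposition \ref{apriori}. All these norms are translation invariant, so the $P_{\le\lambda}$ are uniformly bounded on them.

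Data in $\bigcap_k\E^{k,k}$ are called smooth. By \cite[Theorem 1.2]{GP} they have unique global solutions, which are continuous in time with values in every $\E^{k,k}$. Our main result is the following.

\begin{theorem}\label{main}
Let $M,m\in\R$ and
\begin{equation}\label{range}
\max(\tfrac14,s)<r<\min(\tfrac34+2s,1+s).
\end{equation}
Then (\ref{DKG}) is globally well-posed in $\E^{s,r}$. More precisely, for every $T>0$ the solution map on smooth data has a unique continuous extension
\[
\E^{s,r}\to C^0([-T,T],\E^{s,r}),\qquad(\psi_0,\phi_0,\phi_1)\mapsto(\psi,\phi,\partial_t\phi).
\]
The extension is Lipschitz on bounded sets, and its values solve (\ref{DKG}) in the sense of distributions. For $s<0$ the term $\la\beta\psi,\psi\ra$ is the distributional limit of $\la\beta J_n\psi,J_n\psi\ra$, where $J_n$ are standard spatial mollifiers.
\end{theorem}

Uniqueness is thus understood among limits of smooth solutions. By continuous dependence, these solutions agree with those of \cite{AFS1} and \cite{GP}. In particular all the local solutions of \cite{AFS1} are global.

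The second theorem shows in which sense (\ref{range}) is optimal. We make no claim about its boundary.

\begin{theorem}\label{sharp}
Let $M=m=0$, and let $\Phi_t$ and $\Phi^0_t$ be the nonlinear and the linear flow. The estimate
\begin{equation}\label{quadratic}
\sup_{0\le t\le1}\|\Phi_t(u)-\Phi_t^0(u)\|_{\E^{s,r}}\ls\|u\|_{\E^{s,r}}^2
\end{equation}
for smooth $u$ near $0\in\E^{s,r}$ holds in the region (\ref{range}) and fails outside its closure. In the latter case the solution map is not $C^2$ at the origin.
\end{theorem}

\section{Proof of the theorems}
{\bf The linear equations.}
A \emph{potential} is a real function $V\in W^{1,\infty}\cap L^2(\R^3)$. Let $U_V(t,t')$ be the unitary propagator of $(\partial_t+\alpha\cdot\nabla)\psi=i(M+V)\beta\psi$. We use damping in place of time cutoffs, and put
\[
R^\pm=(\partial_t\pm1+\alpha\cdot\nabla)^{-1},\qquad
R_V^\pm=(\partial_t\pm1+\alpha\cdot\nabla-i(M+V)\beta)^{-1}.
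\]
Thus $R_V^+G(t)=\int_{-\infty}^te^{t'-t}U_V(t,t')G(t')\,dt'$ and $(R^+_V)^*=-R_V^-$. We omit the sign when it plays no role. These operators are bounded on $L^2(\R^3)$ and on $H^1(\R^3)$, and
\begin{gather*}
R_V=R+iR(M+V)\beta R_V=R+iR_V(M+V)\beta R,\\
\|RG\|_{X^b}\sim\sup\{|(G,v)|:\|v\|_{X^{1-b}}\le1\}.
\end{gather*}
Sources $G$ are taken in $H^1(\R^3)$. When we need an estimate for $G\in L^2$, we apply it to $G_{\le n}$ and let $n\to\infty$.

\begin{lemma}\label{flux}
Uniformly in $V$ we have $\|R_VG\|_S\ls\|G\|_*$, and likewise for $R$. Moreover $\|z_{\le\lambda}\|_S\lx\|z\|_X$ and $\|P_{\le\lambda}RG\|_X\lx\|G\|_*$.
\end{lemma}
\begin{proof}
Since $V$ is real, $y=R_V^\pm G$ satisfies
\[
\partial_t|y|^2+\nabla\cdot\la\alpha y,y\ra\pm2|y|^2=2\,\mathrm{Re}\la G,y\ra .
\]
Integrate this over $\R^3$, and over the past (for $+$) or the future (for $-$) of a plane $t=c$ or $\Sigma_{\omega,c}$. As $|y|^2-\la\alpha\cdot\omega\,y,y\ra=2|\Pi(-\omega)y|^2$, we obtain $\|y\|_S^2\ls\int|\la G,y\ra|\ls\|G\|_*\|y\|_S$.

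The same identity without damping bounds the $S_0$-norm of a free massless solution by the $L^2$-norm of its data. Now $z_{\le\lambda}=\int_{|k|\ls\lambda}e^{itk}z^k\,dk$ with free solutions $z^k$ such that $\int\la k\ra\|z^k(0)\|_{L^2}^2dk\ls\|z\|_X^2$. Cauchy-Schwarz gives the second claim, and the third is its dual.
\end{proof}

Fix a real $\chi\in C_0^\infty(\R)$ with $\chi=1$ on $[0,1]$. For $0<T\le1$ let $\K_TF=\chi(t)w$, where
\[
(\partial_t^2-\Delta-m)w=1_{[0,T]}e^{2t}F,\qquad w=0\ \text{ for }t<0 .
\]
Let $\gamma=(1+|m|)^{1/2}$ and $h=1_{[0,T]}e^{(2-\gamma)t}$. Then $\K_TF=\chi e^{\gamma t}K_0(hF)$, where the multiplier $K_0=((\partial_t+\gamma)^2-\Delta-m)^{-1}$ has a symbol of size $(\la\zeta\ra d)^{-1}$. Let $\phi^{\rm lin}$ solve the homogeneous equation with data $(\phi_0,\phi_1)$. The standard estimates for time cutoffs (see \cite[Section 2]{C}) give, for $\frac12<b\le b'<1$,
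\begin{equation}\label{wave}
\begin{split}
\|\K_TF\|_{\mathcal H^{r,b}}&\ls T^{b'-b}\|F\|_{H^{r-1,b'-1}},\\
\|\chi\phi^{\rm lin}\|_{\mathcal H^{r,b}}&\ls\|\phi_0\|_{H^r}+\|\phi_1\|_{H^{r-1}} .
\end{split}
\end{equation}
The space $\mathcal H^{r,b}$ embeds into $C^0H^r\cap C^1H^{r-1}$ and into $B^{\min(r,1)}$. We also need
\begin{equation}\label{elliptic}
\|P_\mu\K_1F_{\le\mu/64}\|_H\ls\mu^{-2}\|F_{\le\mu/64}\|_{L^\infty L^2}\ls\mu^{-1}\|F\|_{L^\infty L^1}.
\end{equation}
To see this, split $h$ at temporal frequency $\mu/8$. The high part has $L^2$-norm $O(\mu^{-1/2})$, and its product with $F_{\le\mu/64}$ has modulation $\gtrsim\mu$. The low part contributes only through the rapidly decreasing tail of the Fourier transform of $\chi e^{\gamma t}$. The second inequality is Bernstein's.

\medskip\noindent
{\bf The multilinear estimates.}
The next two propositions are proved in Sections 3 and 4. The function $W$ may be complex.

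\begin{prop}\label{tri}
(i) If $z$ and $v$ have frequency $\sim\lambda$, then
\[
\Big|\int W\la\beta z,v\ra\Big|\lx\lambda^{-1/2}\min\big(\|W\|_A\|z\|_X,\ \|W\|_{H^{3/4,1/2}}\|z\|_{X^{1/4}}\big)\|v\|_X .
\]
(ii) If $y$ has frequency $\ls\lambda$ and $\Theta$ is a $\mu$-plate, then
\[
\|1_\Theta(D)\la\beta y,y\ra\|_{H^{0,-1/2}}\lx\mu^{1/4}\|y\|_S^2 .
\]
\end{prop}

\begin{prop}\label{inter}
(i) For every $z$ we have $\|z\|_{\I_\lambda}\lx\lambda^{1/4}\|z\|_X$.

If $z$ has frequency $\ls\nu\ls\lambda$, then $\|z\|_{\I_\lambda}\lx\nu^{1/4}$ in each of the following cases:
\begin{itemize}
\item[(ii)] $\|z\|_{X^{3/4}}\le1$.
\item[(iii)] $z=RG$ with $\|G\|_*\le1$.
\item[(iv)] $\|z\|_S\le1$ and $z=RP(W\beta y)$. Here $P$ is the identity or some $P_{\le\mu}$, the functions $W,y$ have frequency $\ls\nu$, and $\|W\|_A\|y\|_S\le\nu^{1/2}$.
\end{itemize}
\end{prop}

Case (iv) is the essential one, since it requires no $X$-norm of $z$ or $y$.

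\begin{cor}\label{source}
If $z$ has frequency $\ls\nu$ and $b\in\{\frac14,\frac12\}$, then
\begin{multline*}
\nu^{1/2}\|\la\beta v_\nu,z\ra\|_{H^{-3/4,-1/2}}\\
\lx\|v_\nu\|_{X^{1/4}}\big(\|z_{>\nu/64}\|_X+\nu^{-1/4}\|z\|_{\I_\nu}\big)+\nu^{1/4-b}\|v_\nu\|_{X^b}\|z\|_S .
\end{multline*}
\end{cor}
\begin{proof}
Test with $\|\varphi\|_{H^{3/4,1/2}}\le1$. Proposition \ref{tri}(i) handles $z_{>\nu/64}$. For $z_{\le\nu/64}$ we may restrict $\tilde\varphi$ to $\nu/4\le|\zeta|\le3\nu$. The part of $\varphi$ with $|\xi|\ge\nu/32$ has $H$-norm $\ls\nu^{-3/4}$, and we use the definition of $\I_\nu$. For the other part we may restrict $v_\nu$ to $|\xi|\le\nu/16$. Then both $\varphi$ and $v_\nu$ have modulation $\sim\nu$. So $\|\varphi\|_{L^2L^\infty}\ls\nu^{-1/4}$ and $\|v_\nu\|_{L^2}\ls\nu^{-b}\|v_\nu\|_{X^b}$, and we apply H\"older's inequality.
\end{proof}

\noindent
{\bf The Dirac equation with a large potential.}
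Fix $r_0\in[\frac14,\frac12]$ and put
\[
[z]_\lambda=\|z_\lambda\|_X+\lambda^{-r_0}\|z\|_{\I_\lambda},\qquad\|z\|_{Y^\sigma}=\sup_\lambda\lambda^\sigma[z]_\lambda .
\]
We call $z$ a $\nu$-\emph{atom of size} $c$ if it has frequency $\ls\nu$, if $\|z\|_X\lx c$, and if $\|z\|_{\I_\lambda}\lx\nu^{1/4}c$ for all $\lambda\ge\nu$. By Lemma \ref{flux} and Proposition \ref{inter}(i), such an atom satisfies
\begin{equation}\label{atom}
\|z\|_S\lx c,\qquad\|z\|_{Y^\sigma}\lx\nu^\sigma c\quad(0\le\sigma<r_0).
\end{equation}
By telescoping, $R(W\beta z)=\sum_\nu T_\nu(W,z)$, where
\[
T_\nu(W,z)=R(W_{\le16\nu}\beta z_\nu)+R(W_{16\nu}\beta z_{\le\nu/2}).
\]

\begin{lemma}\label{para}
The function $R\beta z_\nu$ is a $\nu$-atom of size $\nu^{-1/2}[z]_\nu$, and $T_\nu(W,z)$ is a $\nu$-atom of size
\[
\Big(\nu^{-1/2}\|W_{\le16\nu}\|_A+\nu^{r_0}\max_{\nu/4\le\mu\le16\nu}\|W_\mu\|_H\Big)[z]_\nu .
\]
\end{lemma}
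\begin{proof}
At frequency $\nu$, the matrix $\la\tau+\alpha\cdot\xi\ra$ has eigenvalues $\sim d$ and $\sim\nu$, and $\beta$ interchanges the eigenspaces. Hence $\|R\beta z_\nu\|_{X^{3/4}}\ls\nu^{-1/2}\|z_\nu\|_X$. By duality, the second term of $T_\nu$ has $X^{3/4}$-norm $\ls\|W_{16\nu}\|_H\|z\|_{\I_\nu}$. Proposition \ref{inter}(ii) applies to both.

For the first term of $T_\nu$, test $W_{\le16\nu}\beta z_\nu$ with $v\in X$. Proposition \ref{tri}(i) handles $v_{>\nu/16}$. With $v_{\le\nu/16}$ only the $W_\mu$ with $\nu/4\le\mu\le4\nu$ contribute, and we use $\|v\|_{\I_\nu}\lx\nu^{1/4}\|v\|_X$. This bounds the $X$-norm, and therefore the $S$-norm. Proposition \ref{inter}(iv) then bounds the $\I_\lambda$-norms.
\end{proof}

For fixed $0<\delta<\frac18$ we consider the condition
\begin{equation}\tag{$H_N$}
\|V_{\le N}\|_A\le N^{1/2-\delta},\qquad\|V_\mu\|_H\le\mu^{-r_0-\delta}\quad\text{for }\mu>N .
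\end{equation}

\begin{prop}\label{linear}
There is a dyadic $C_1$, depending only on $\delta$, with the following property. Let $0\le\sigma<r_0$, and let $N$ be large depending on $\sigma,\delta,r_0,M,\Gamma$. Let $V$ be a potential satisfying $(H_N)$. Put $N_1=C_1N$, $y=R_VG$ and
\[
D=\|RG\|_{Y^{\sigma-\delta/4}}+N^\sigma(\|RG\|_S+\|y\|_S).
\]
Then, with constants independent of $N$ and $V$,
\begin{align*}
\lambda^\sigma\|P_\lambda(y-RG)\|_X&\lx D\qquad(\lambda\ge N_1),\\
\lambda^{\sigma-r_0}\|y-RG\|_{\I_\lambda}&\lx D\qquad(\lambda\gtrsim N).
\end{align*}
\end{prop}
\begin{proof}
Let $E(n)=\sum_{\nu>n}\nu^{\sigma-\delta/2}[y]_\nu$. This is finite, because Proposition \ref{inter}(ii) gives $[y]_\nu\lx\nu^{-r_0}\|y\|_{H^1}$. For $64N\le n\ls N$ write $y-RG=y'+y''$, where
\[
y'=iR\big((M+V_{\le16n})\beta y_{\le n}\big),\qquad
y''=i\sum_{\nu>n}\big(MR\beta y_\nu+T_\nu(V,y)\big).
\]
For $\nu\ge N$, the condition $(H_N)$ implies $\|V_{\le16\nu}\|_A\ls\nu^{1/2-\delta}$. So the terms of $y''$ are $\nu$-atoms of size $\nu^{-\delta}[y]_\nu$, and (\ref{atom}) gives
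\[
\|y''\|_{Y^\sigma}+N^\sigma\|y''\|_S\ls E(n).
\]
By subtraction, $N^\sigma\|y'\|_S\ls D+E(n)$. We now apply Proposition \ref{inter}(iii) to the mass term in $y'$, and (iv) to the other term. This gives
\[
\|y'\|_{\I_\lambda}\lx N^{1/4-\sigma}(D+E(n))\qquad(\lambda\gtrsim N).
\]
Also $P_\lambda y'=0$ for $\lambda>64n$. Hence both assertions hold with $D+E(n)$ in place of $D$, the first one for $\lambda>64n$. Summing over these $\lambda$ yields
\begin{equation}\label{rec}
E(64n)\ls D+N^{-\delta/4}E(n).
\end{equation}
Since $[y]_\nu\lx\nu^{1/2}\|y\|_{L^2}$, we also have $E(n)\le E(64n)+CND$. For large $N$ these two inequalities give $E(64N)\ls ND$. Applying (\ref{rec}) $k=\lceil4/\delta\rceil$ times, we find $E(64^{k+1}N)\ls D$. Take $C_1=64^{k+3}$.
\end{proof}

Define
\[
a_\lambda=\max_\pm\sup_{\|G\|_*\le1}\|P_\lambda R_V^\pm G\|_X .
\]
Lemma \ref{flux} and duality show that
\begin{equation}\label{adual}
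a_\lambda\ls\lambda^{1/2},\qquad\|R_VP_\lambda G\|_S\ls a_\lambda\|RG\|_X .
\end{equation}
Under $(H_N)$, the case $\sigma=0$, $r_0=\frac14$ of the proposition gives
\begin{equation}\label{L2}
a_\lambda\lx1\quad(\lambda\ge N_1),\qquad\|R_VG\|_{\I_\lambda}\lx\lambda^{1/4}\|G\|_*\quad(\lambda\gtrsim N).
\end{equation}

\begin{cor}\label{fixed}
Let $0<\sigma<r_0<r_1$, and let $V$ range over potentials in a bounded subset of $B^{r_1}$. Then for small $\epsilon>0$
\begin{align*}
\|R_VG\|_{Y^\sigma}&\ls\|RG\|_{Y^\sigma},\\
\|R((c+W)\beta z)\|_{Y^{\sigma+\epsilon}}&\ls(|c|+\|W\|_{B^{r_1}})\|z\|_{Y^{\sigma-\epsilon}}\qquad(c\in\R).
\end{align*}
\end{cor}
\begin{proof}
The second estimate follows from Lemma \ref{para} and (\ref{atom}). If $\delta<r_1-r_0$, then $(H_N)$ holds with a fixed large $N$. Summing (\ref{adual}) with the help of (\ref{L2}) gives $\|RG\|_S+\|R_VG\|_S\ls\|RG\|_{Y^\sigma}$. This controls $[R_VG]_\lambda$ for $\lambda<N_1$. For $\lambda\ge N_1$ use Proposition \ref{linear} with $\sigma+\epsilon$ in place of $\sigma$.
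\end{proof}

\noindent
{\bf Spinors below the charge class.}
These are treated by duality. Let $r_0=\frac14$ and $0<\sigma<\frac14$, and let $V$ satisfy $(H_N)$ with $N$ large. For $\Psi\in L^2(\R^3)$ put
\[
\|\Psi\|_Z=\sup\big\{|(\Psi,G)|:\ \|R^-G\|_{Y^\sigma}+N^\sigma(\|R^-G\|_S+\|R_V^-G\|_S)\le1\big\}.
\]
We write $\la\beta\Psi,\Psi'\ra=\sum_\nu F^\nu$, where
\[
F^\nu=F^\nu(\Psi,\Psi')=\la\beta\Psi_\nu,\Psi'_{\le\nu}\ra+\la\beta\Psi_{\le\nu/2},\Psi'_\nu\ra .
\]
The Fourier transform of $F^\nu$ is supported in $|\zeta|\le4\nu$.

\begin{prop}\label{rough}
If $-\sigma<s\le0$ and $\Psi=1_{t>0}e^{-t}U_V(t,0)\psi_0$, then $\|\Psi\|_Z\ls\|\psi_0\|_{H^s}$. For arbitrary $\Psi,\Psi'$ with $Z$-norm at most $1$ we have
\begin{align}
\|\Psi_{\le\nu}\|_S&\lx\nu^\sigma&&(\nu\gtrsim N),\label{Z1}\\
\|F^\nu\|_{H^{-3/4,-1/2}}&\lx\nu^{2\sigma-1/2}&&(\nu\ge64N_1),\label{Z2}\\
\|P_\mu F^\nu\|_{H^{0,-1/2}}&\lx N^{2\sigma+1/4}(1+a_\nu)&&(\tfrac{2N}\Gamma\le\mu,\nu\le\tfrac{\Gamma N}4).\label{Z3}
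\end{align}
\end{prop}
\begin{proof}
Let $G$ be as in the definition of $Z$, and let $y=R_V^-G$. Then $|(\Psi,G)|=|\int\la\psi_0,y(0)\ra dx|$. By Proposition \ref{linear} and Lemma \ref{flux},
\[
\|y(0)\|_{H^{-s}}\ls N^\sigma\|y\|_S+\sum_{\lambda>N_1}\lambda^{-s}\|y_\lambda\|_S\ls1 .
\]
This proves the first claim.

Suppose next that $R^-G$ is a $\nu$-atom of size $c$ with $\nu\gtrsim N$, and that $\|R_V^-G\|_S\lx c$. Then by (\ref{atom})
\begin{equation}\label{Z0}
|(\Psi,G)|\lx\nu^\sigma c\,\|\Psi\|_Z .
\end{equation}
By Lemma \ref{flux} and Proposition \ref{inter}(iii), this applies with $c=1$ to $G=P_{\le\nu}G'$, where $\|G'\|_*\le1$. This gives (\ref{Z1}). By Proposition \ref{inter}(ii) and (\ref{adual}), it applies with $c=1+a_\nu$ to $G=P_\nu G'$, where $\|R^-G'\|_{X^{3/4}}\le1$. Therefore
\[
\|\Psi_\nu\|_{X^{1/4}}+\|\Psi_\nu\|_S\lx c_\nu:=\nu^\sigma(1+a_\nu).
\]

The two terms of $F^\nu$ are alike, and we treat the first. For (\ref{Z2}) we test it with $\varphi$ of frequency $\ls\nu$ and $\|\varphi\|_{H^{3/4,1/2}}\le\nu^{1/2}$. For (\ref{Z3}) we test it with $\varphi=P_\mu\varphi'$, where $\|\varphi'\|_H\le N^{-1/4}$. In both cases $\|\varphi\|_A\ls\nu^{1/2}$, and the integral equals $(G,\Psi')$ with $G=P_{\le\nu}(\varphi\beta\Psi_\nu)$.

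Let either $\|z\|_X\le1$, or $z=R_V^+G'$ with $\|G'\|_*\le1$. By Lemma \ref{flux}, Proposition \ref{inter}(i) and (\ref{L2}),
\[
\|z_{\le\nu}\|_S\lx1,\qquad\|z\|_{\I_\lambda}\lx\lambda^{1/4}\ \ (\lambda\gtrsim N),\qquad\|z_\lambda\|_X\lx1\ \ (\lambda\ge N_1).
\]
Hence $|(G,z)|\lx c_\nu$. For (\ref{Z2}) this is Corollary \ref{source} with $b=\frac14$, and for (\ref{Z3}) it is the definition of $\I_N$. By duality, $\|R^-G\|_X+\|R_V^-G\|_S\lx c_\nu$. Proposition \ref{inter}(iv) now shows that $R^-G$ is a $\nu$-atom of size $c_\nu$. So (\ref{Z0}) gives $|(G,\Psi')|\lx\nu^\sigma c_\nu$, which proves both estimates.
\end{proof}

\noindent
{\bf The a priori bound.}
For a smooth solution of (\ref{DKG}) and $0<T\le1$ put
\[
V^T=\chi\phi^{\rm lin}+\K_T\big(e^{-2t}\la\beta\psi,\psi\ra\big).
\]
This is a potential in $H^2(\R^3)$. On $[0,T]$ we have $V^T=\phi$, and hence $\psi(t)=U_{V^T}(t,0)\psi_0$.

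\begin{prop}\label{apriori}
Let $s>-\frac14$ and $r>\frac14$. There is $\delta>0$ such that $\|V^1\|_{B^{1/4+\delta}}\le C(\Lambda)$ for all smooth data of norm at most $\Lambda$ in $\E^{s,r}$.
\end{prop}
\begin{proof}
We may assume $s\le0$. Take $r_0=\frac14$ and $-s<\sigma<\frac14$. Choose $\delta<\frac18$ with
\[
2\sigma<\tfrac12-3\delta,\qquad\tfrac14+2\delta\le r .
\]
Write $V=V^1$. Since $V\in H^2(\R^3)$, the condition $(H_N)$ holds for all sufficiently large $N$. We show that $(H_N)$ implies $(H_{N/2})$ as long as $N\ge N_0(\Lambda)$. Then $(H_N)$ holds for all $N\ge N_0$, which proves the proposition. The constants below may depend on $\Lambda$, but not otherwise on the solution.

Assume $(H_N)$, and let $\Psi=1_{t>0}e^{-t}U_V(t,0)\psi_0$. Then $\|\Psi\|_Z\ls1$. With $n=64N_1$ and $F^\nu=F^\nu(\Psi,\Psi)$ we have $V=V'+\K_1F$, where
\[
V'=\chi\phi^{\rm lin}+\K_1\sum_{\nu>n}F^\nu,\qquad F=\la\beta\Psi_{\le n},\Psi_{\le n}\ra .
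\]
By (\ref{Z2}), the sum is bounded in $H^{-3/4+2\delta,-1/2+\delta}$. So (\ref{wave}) gives $\|V'\|_{B^{1/4+2\delta}}\ls1$.

\emph{The angular norm.} The operator $\K_1$ commutes with $1_\Theta(D)$, and $F$ has frequency $\ls N$. Hence Proposition \ref{tri}(ii), (\ref{wave}) and (\ref{Z1}) give $\|\K_1F\|_A\lx N^{2\sigma}$. Therefore
\begin{equation}\label{imp1}
\|V_{\le N/2}\|_A\ls N^{1/2-2\delta}.
\end{equation}

\emph{Frequencies near and above $N$.} Put $\bar a(\lambda)=1+\max_{\lambda\le\nu\le4n}a_\nu$, an empty maximum being $0$. For $\mu\gtrsim N$ we split $F=F_{\le\mu/64}+F_{>\mu/64}$. To the first part we apply (\ref{elliptic}) and (\ref{Z1}). The second part involves only the $F^\nu$ with $2^{-8}\mu<\nu\le n$, and we apply (\ref{Z3}) and (\ref{wave}). This gives
\[
\|P_\mu\K_1F\|_H\lx\mu^{-1}N^{2\sigma+1/4}\,\bar a(2^{-8}\mu).
\]
Together with the bound for $V'$ we obtain
\begin{equation}\label{imp2}
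\mu^{1/4}\|V_\mu\|_H\lx\mu^{-2\delta}\,\bar a(2^{-8}\mu)\qquad(\mu\gtrsim N).
\end{equation}

It remains to bound $a_\lambda$ for $N\ls\lambda\le4n$. Let $y=R_VG$ with $\|G\|_*\le1$, and test $G+i(M+V)\beta y$ with $v_\lambda$, where $\|v\|_X\le1$. The terms with $G$ and $M$ are $\lx1$. We split $V$ into three parts.
\begin{itemize}
\item By Proposition \ref{tri}(i) and $(H_N)$, the part $V_{\le\lambda/16}$ contributes $\lx N^{-\delta}\bar a(\lambda/4)$.
\item For $\lambda/8\le\mu\le64n$, the part $V_\mu$ contributes $\ls\|V_\mu\|_H\|y\|_{\I_N}$. By (\ref{L2}) and (\ref{imp2}) this is $\lx N^{-2\delta}\bar a(2^{-11}\lambda)$.
\item For $\mu>64n$ only the frequencies $\sim\mu$ of $y$ matter. By (\ref{L2}), $(H_N)$ and $\|v\|_{\I_\mu}\lx\mu^{1/4}$, the part $V_\mu$ contributes $\lx\mu^{-\delta}$.
\end{itemize}
Consequently
\[
\bar a(\lambda)\lx1+N^{-\delta}\,\bar a(2^{-11}\lambda).
\]
We apply this $k=\lceil1/\delta\rceil$ times, starting from $\lambda=2^{-8}N$, and then use $\bar a\ls N^{1/2}$. The result is $\bar a(2^{-8}N)\lx1$. All the uses of (\ref{Z3}) and of $\I_N$ in this iteration are justified if $\Gamma=2^{11k+30}C_1$. This choice is permitted because $C_1$ does not depend on $\Gamma$.

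Now (\ref{imp2}) gives $\|V_\mu\|_H\lx\mu^{-1/4-2\delta}$ for $\mu\ge N$. Together with (\ref{imp1}), this implies $(H_{N/2})$ for $N\ge N_0(\Lambda)$.
\end{proof}

\noindent
{\bf Sobolev bounds and differences.}

\begin{prop}\label{diff}
Let $(s,r)$ satisfy (\ref{range}) with $s<\frac12$, and let $r_1>\max(\frac14,s)$. Let $V,V'$ be potentials in a bounded subset of $B^{r_1}$. For smooth $\psi_0,\psi_0'$ put $\psi=U_V(t,0)\psi_0$, $\psi'=U_{V'}(t,0)\psi_0'$ and
\[
D=\|\psi_0-\psi_0'\|_{H^s}+\|V-V'\|_{B^{r_1}}\|\psi_0'\|_{H^s}.
\]
Then $\|\psi(t)-\psi'(t)\|_{H^s}\ls D$ for $|t|\le2$. Moreover, for small $\epsilon>0$ and $0<T\le1$,
\[
\big\|\K_T\big(e^{-2t}(\la\beta\psi,\psi\ra-\la\beta\psi',\psi'\ra)\big)\big\|_{\mathcal H^{r,1/2+\epsilon}}
\ls T^\epsilon D\,(\|\psi_0\|_{H^s}+\|\psi_0'\|_{H^s}).
\]
\end{prop}
\begin{proof}
\emph{The first estimate.} Let $0<\sigma<r_0<r_1$ with $r_0\in[\frac14,\frac12]$, and let $\epsilon$ be small. Put $\mathcal W=Y^{\sigma-\epsilon}+L^1H^{\sigma+1-\epsilon}$. We claim that $R_V$ maps $L^1H^\sigma$ boundedly into $\mathcal W\cap L^\infty H^\sigma$.

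Let $G\in L^2$ with $\|G\|_{L^1H^\sigma}\le1$, and let $G^\nu$ be its spatial Littlewood-Paley pieces. Split $RG^\nu=z'^\nu+z''^\nu$ smoothly at temporal frequency $C\nu$, with $C$ large. By Lemma \ref{flux} and Proposition \ref{inter}(iii), the low part $z'^\nu$ is a $\nu$-atom of size $\nu^{-\sigma}$. So $z'=\sum z'^\nu$ is bounded in $Y^{\sigma-\epsilon}$. For the high part, the equation gives
\[
C\nu\|z''^\nu\|_{L^1L^2}\ls\|\partial_tz''^\nu\|_{L^1L^2}\ls\nu^{-\sigma}+\nu\|z''^\nu\|_{L^1L^2}.
\]
So $z''=\sum z''^\nu$ has norm $\ls C^{-1}$ in $L^1H^{\sigma+1-\epsilon}$. Now $B^{r_1}\subset L^\infty H^{r_0}$, and $H^{r_0}\cdot H^{\sigma+1-\epsilon}\subset H^\sigma$. For large $C$ the function $G_1=i(M+V)\beta z''$ therefore has norm at most $\frac12$ in $L^1H^\sigma$. We have
\[
R_VG=RG+iR_V((M+V)\beta z')+R_VG_1 .
\]
The first term is bounded in $\mathcal W\cap L^\infty H^\sigma$. So is the second, since it is bounded in $Y^{\sigma+\epsilon}$ by Corollary \ref{fixed}. Iteration proves the claim.

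By the claim and the same two product estimates, $z\mapsto R_V(W\beta z)$ maps $\mathcal W$ to $L^\infty H^\sigma$ with norm $\ls\|W\|_{B^{r_1}}$. We use this in the identity $R_V-R_{V'}=iR_V(V-V')\beta R_{V'}$, and let $G$ concentrate at a time $t'$. For $|t-t'|\le2$ we obtain
\[
\|U_V(t,t')\|_{H^\sigma\to H^\sigma}\ls1,\qquad\|(U_V-U_{V'})(t,t')\|_{H^\sigma\to H^\sigma}\ls\|V-V'\|_{B^{r_1}} .
\]
Duality and interpolation extend these bounds to $H^s$ for $|s|\le\sigma$.

\emph{The second estimate for $s\le0$.} Take $r_0=\frac14$, and $-s<\sigma<\frac14$ with $r<\frac34-2\sigma$. Both potentials satisfy $(H_N)$ for some fixed $\delta$ and $N$. By Corollary \ref{fixed}, $\|\Psi\|_Z$ is then comparable to $\sup\{|(\Psi,G)|:\|R^-G\|_{Y^\sigma}\le1\}$. This expression is translation invariant and independent of the potential.

Let $\Psi=1_{t>0}e^{-t}\psi$ and $\Psi'=1_{t>0}e^{-t}\psi'$. Then
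\[
\Psi-\Psi'=1_{t>0}e^{-t}U_V(t,0)(\psi_0-\psi_0')+iR_V^+((V-V')\beta\Psi').
\]
Proposition \ref{rough} and the dual of Corollary \ref{fixed} give $\|\Psi-\Psi'\|_Z\ls D$. By (\ref{Z2}), the form $F^\nu$ maps $Z\times Z$ to $H^{r-1,-1/2+2\epsilon}$ with norm $\lx\nu^{r-3/4+2\sigma+2\epsilon}$. For the finitely many $\nu<64N_1$ we use (\ref{Z1}) and Bernstein's inequality instead. These bounds are summable for small $\epsilon$, and (\ref{wave}) gives the estimate.

\emph{The second estimate for $s>0$.} Choose $r_0$ with $\max(\frac14,s)<r_0<\min(r_1,\frac12)$ and $r<1+2s-r_0$. This is possible by (\ref{range}). Separating the regions $\la\xi\ra\sim\nu$ and $d\sim\nu$, we see that
\[
\|P_\nu RG\|_{X^b}\ls(\nu^{-s}+\nu^{b-1})\|G\|_{L^2H^s}.
\]
With Proposition \ref{inter}(ii) this gives $\|RG\|_{Y^s}\ls\|G\|_{L^2H^s}$.

Take $\eta\in C_0^\infty(-2,2)$ with $\eta=e^{-t}$ on $[0,1]$, and put $z=\eta\psi$, $z'=\eta\psi'$. Then $z'=R^+_{V'}((\dot\eta+\eta)\psi')$ and
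\[
z-z'=R_V^+\big((\dot\eta+\eta)(\psi-\psi')+i(V-V')\beta z'\big).
\]
The first estimate and Corollary \ref{fixed} give $\|z'\|_{Y^s}\ls\|\psi_0'\|_{H^s}$ and $\|z-z'\|_{Y^s}\ls D$. By Corollary \ref{source} with $b=\frac12$, the form $F^\nu$ maps $Y^s\times Y^s$ to $H^{-3/4,-1/2}$ with norm $\lx\nu^{r_0-2s-3/4}$. Its norm into $H^{r-1,-1/2+2\epsilon}$ is therefore $\lx\nu^{r-1+r_0-2s+2\epsilon}$, and we conclude as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The substitution $(\psi,\phi)(t)\to(\bar\psi,\phi)(-t)$ gives a system of the same form, with matrices $-\bar\alpha^j,\bar\beta$. So it suffices to consider positive times. We first prove uniform bounds and Lipschitz bounds on $[0,1]$, for smooth data in a bounded subset of $\E^{s,r}$.

Let $s<\frac12$. We claim that $V^1$ is bounded in $B^{r_1}$ for some $r_1>\max(\frac14,s)$. For $s\le\frac14$ this is Proposition \ref{apriori}. For $s>\frac14$ we then apply Proposition \ref{diff} with $\psi_0'=0$ and the exponents $(\frac14,\min(r,1))$. This gives the claim with $r_1=\min(r,1)$.

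Proposition \ref{diff} with the exponents $(s,r)$ now bounds $\psi$ in $C^0([0,1],H^s)$. It also bounds $V^T$ in $\mathcal H^{r,1/2+\epsilon}$, uniformly in $T\le1$. For two solutions with data $u,u'$ it gives
\[
\|V^T-V'^T\|_{\mathcal H^{r,1/2+\epsilon}}\ls\|u-u'\|_{\E^{s,r}}+T^\epsilon\|V^T-V'^T\|_{\mathcal H^{r,1/2+\epsilon}} .
\]
The last term can be absorbed if $T$ is small, depending only on the norms of the data. With the first estimate of Proposition \ref{diff}, this is the Lipschitz bound on $[0,T]$. The norms are already bounded on $[0,1]$, so finitely many such steps cover this interval.

Let $s\ge\frac12$. Here we use \cite[Theorems 2 and 3]{AFS1}. Put $\|\psi\|_{X^{s,b}}=\|\la\xi\ra^s\la\tau+\alpha\cdot\xi\ra^b\tilde\psi\|_{L^2}$. For $s'\ge\frac12$, small $\epsilon$ and $b=\frac12+\epsilon$, these theorems give, on time intervals of length at most one,
\begin{align*}
\|\phi\beta\psi\|_{X^{s',b-1+\epsilon}}&\ls\|\phi\|_{H^{r',b}}\|\psi\|_{X^{s',b}}&&\text{if }r'>s',\\
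\|\la\beta\psi,\psi'\ra\|_{H^{r'-1,b-1+\epsilon}}&\ls\|\psi\|_{X^{s',b}}\|\psi'\|_{X^{s',b}}&&\text{if }r'<s'+1 .
\end{align*}
By the case already treated, $\phi$ is bounded in $\mathcal H^{r',b}$ on $[0,1]$, with $r'=\min(r,1)>\frac12$. The Dirac equation is linear in $\psi$. So the first estimate, used on short subintervals, bounds $\psi$ in $X^{s',b}$ whenever $\frac12\le s'\le s$ and $s'<r'$. The second then bounds $\phi$ in $\mathcal H^{r'',b}$ whenever $r''\le r$ and $r''<s'+1$. After finitely many repetitions we reach $(s,r)$. The same two estimates give the Lipschitz bound on short subintervals.

In both cases the size of the data was arbitrary. The bounds therefore extend to every finite interval, and the solution map extends by density. The product $\phi\beta\psi$ passes to the limit because $r+s>0$. So does $\la\beta\psi,\psi\ra$ if $s\ge0$. If $s<0$, the mollifiers $J_n$ are uniformly bounded on the space $Z$ in the proof of Proposition \ref{diff}. On short time intervals, the distribution $\la\beta J_n\psi,J_n\psi\ra$ is therefore a Lipschitz function of the data, uniformly in $n$. Hence the limit $n\to\infty$ exists and commutes with the approximation by smooth solutions.
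\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
In the region (\ref{range}), the estimate (\ref{quadratic}) follows from Proposition \ref{diff} if $s<\frac12$: take first $\psi_0'=0$, and then $V'=0$, $\psi_0'=\psi_0$. If $s\ge\frac12$, it follows from the two estimates just quoted.

Conversely, (\ref{quadratic}) implies that the quadratic terms of the Picard expansion are bounded. By polarization and duality,
\[
\Big|\int_0^t\!\!\int\varphi\la\beta\psi,\psi'\ra\Big|\ls\|\psi_0\|_{H^s}\min\big(\|\varphi_0\|_{H^r}\|\psi_0'\|_{H^{-s}},\|\varphi_0\|_{H^{1-r}}\|\psi_0'\|_{H^s}\big)
\]
for free spinors $\psi,\psi'$ and $\varphi=e^{-it|D|}\varphi_0$, with $\hat\varphi_0$ supported in $|\xi|\ge1$.

We test this with an example of Knapp type, as in \cite[Section 6]{AFS1}. After a unitary change of basis, $\alpha^1,\alpha^2,\pm\beta$ are the Pauli matrices. Let $\nu\le\lambda$, and put
\[
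\Omega=\tfrac1{100}\big([-\nu,\nu]\times[-\sqrt\nu,\sqrt\nu]\big),\qquad e(\xi)=(1,e^{i\arg\xi}).
\]
Choose
\[
\hat\varphi_0=1_{(4\lambda,0)+\Omega},\qquad\hat\psi_0=1_{(\nu,\sqrt\nu)+\Omega}\,e,\qquad\hat\psi_0'=1_{(4\lambda+\nu,\sqrt\nu)+2\Omega}\,e .
\]
On all three supports $|\xi|=\xi_1+O(1)$, so the phase in the integral is $O(t)$. Also $\la\beta e(\xi),e(\xi')\ra=\pm(1-e^{i\vartheta})$, where $\vartheta=\arg\xi-\arg\xi'$ lies in $(0,1)$ and $\vartheta\sim\nu^{-1/2}$. For a small fixed $t$, the integral is therefore $\gtrsim\nu^{-1/2}|\Omega|^2$ in modulus. Since $|\Omega|\sim\nu^{3/2}$, we obtain
\[
\nu^{1/4}\ls\nu^s\min(\lambda^{r-s},\lambda^{1-r+s}).
\]
The choice $\nu=\lambda$ gives $\frac14\le r\le\frac34+2s$, and $\nu=1$ gives $s\le r\le1+s$.
\end{proof}

\section{The estimates for the null form}
This section contains the proof of Proposition \ref{tri} and the tools for Section 4. We write
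\[
\zeta=(\tau_0-\rho,\rho\omega),\qquad\rho=-\mathrm{sgn}(\tau)|\xi| ,
\]
and call $\omega=\omega(\zeta)\in S^1$ the \emph{direction} of $\zeta$. Then $|\tau_0|=d-1$. The Minkowski square $\zeta^2=\tau^2-|\xi|^2$ satisfies $|\zeta^2|\sim|\zeta|(d-1)$. For $|\zeta_1|,|\zeta_2|\ls\lambda$ we have
\begin{equation}\label{geo}
(\zeta_1\pm\zeta_2)^2=\pm\rho_1\rho_2|\omega_1-\omega_2|^2+O(\lambda(d_1+d_2)).
\end{equation}

A \emph{piece} is a function on whose Fourier support $\tau$ has a fixed sign and each of $\la\zeta\ra,\la\xi\ra,d$ lies in a dyadic interval. A function of frequency $\ls\lambda$ is a sum of $\lx1$ pieces. A piece $u$ of modulation $L$ satisfies
\[
\|u\|_{L^\infty L^2}+L^{1/2}\|u\|_{L^2}\ls\|u\|_H .
\]
We write $u_\kappa$ for the part of $u$ with directions in the arc $\kappa$. Complex conjugation preserves modulation and direction, and changes the sign of $\rho$.

The \emph{Whitney decomposition at scale} $\theta_0$ partitions $S^1\times S^1$ into products $\kappa\times\kappa'$ of dyadic arcs of equal length $\theta$, at distance $\ls\theta$. Each arc occurs in boundedly many pairs. A pair is either \emph{diagonal}, with $\theta\sim\min(\theta_0,1)$, or \emph{separated}, with $\theta\gg\theta_0$ and distance at least $10\theta$.

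The null structure enters through $\beta\Pi(\omega)=\Pi(-\omega)\beta$, which gives
\begin{equation}\label{null}
\la\beta z,v\ra=\la\beta\Pi(\omega)z,\Pi(-\omega)v\ra+\la\beta\Pi(-\omega)z,\Pi(\omega)v\ra .
\end{equation}
Since $(\alpha\cdot\xi)^2=|\xi|^2$, we also have
\begin{equation}\label{two}
|\Pi(-\omega)y-\Pi(-\omega')y|=\tfrac12|\omega-\omega'||y|\qquad(y\in\mathbf C^2).
\end{equation}
Finally,
\begin{equation}\label{symbol}
\tau+\alpha\cdot\xi=\tau_0\,\Pi(\omega(\zeta))+\mathrm{sgn}(\tau)(|\tau|+|\xi|)\,\Pi(-\omega(\zeta)).
\end{equation}
For a spinor piece $z$ of frequency $\sim\lambda$ and modulation $L$, define a scalar piece $z^\#$ by $\tilde z^\#=|\tilde z|+(\lambda/L)^{1/2}|\Pi(-\omega(\zeta))\tilde z|$. By (\ref{two}) and (\ref{symbol}),
\begin{equation}\label{sharpz}
\|z^\#\|_H\ls\|z\|_X,\qquad|\Pi(-\omega)\tilde z|\ls\big(|\omega-\omega(\zeta)|+(L/\lambda)^{1/2}\big)\tilde z^\# .
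\end{equation}

The following bilinear estimates are standard.

\begin{lemma}\label{bil}
Let $u_1,u_2$ be scalar pieces with directions in a pair of size $\theta$, and let $u_1$ have spatial frequency $\ls\mu$. Let $Q_\nu$ be the projection to $|\xi|\ls\nu$, where $\nu\le\infty$, and put $k=\min(\mu,\nu)$. Then
\begin{equation}\label{B1}
\|Q_\nu(u_1u_2)(t)\|_{L^2}\ls(k\min(k,\mu\theta))^{1/2}\|u_1(t)\|_{L^2}\|u_2(t)\|_{L^2}.
\end{equation}
If the pair is separated, then
\begin{equation}\label{B2}
\|Q_\nu(u_1u_2)\|_{L^2}\ls(k/\theta)^{1/2}\|u_1\|_H\|u_2\|_H .
\end{equation}
\end{lemma}
\begin{proof}
By orthogonality we may assume that $\xi_1$ lies in a square of side $O(k)$. This square meets the sector of $u_1$ in a set of area $\ls k\min(k,\mu\theta)$, which gives (\ref{B1}).

For (\ref{B2}), let $L_1\le L_2$, say, be the modulations, and fix $\zeta=\zeta_1+\zeta_2$. Then $\rho_1+\rho_2$ is determined up to $O(L_2)$. As a function of $\xi_1$ it has gradient $\omega_1-\omega_2$. On the convex set where both directions lie in their arcs, the component of this gradient in a fixed direction is $\gtrsim\theta$. So the admissible $\zeta_1$ form a set of measure $\ls L_1kL_2/\theta$, and Cauchy-Schwarz gives the claim.
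\end{proof}

In particular, let $W$ be a piece of spatial frequency $\sim\mu$, let $u$ be a scalar piece, and let $L'$ be the larger of their modulations. Every pair in the Whitney decomposition at scale $\theta_0=(L'/\mu)^{1/2}$ satisfies
\begin{equation}\label{B3}
\|W_\kappa u_{\kappa'}\|_{L^2}\ls\Big(\frac\mu{\max(\theta,\theta_0)}\Big)^{1/2}\|W_\kappa\|_H\|u_{\kappa'}\|_H .
\end{equation}
Moreover, summing over plates gives
\begin{equation}\label{sector}
\|W_\kappa\|_H\ls(|\kappa|/\mu)^{1/2}\|W\|_A\qquad\text{if }|\kappa|\gtrsim\mu^{-1/2}.
\end{equation}

\noindent
{\bf Plane waves.}
Let $u$ be a piece of modulation $L$ and spatial frequency $\ls\mu$. Since $d\zeta=|\rho|\,d\rho\,d\tau_0\,d\omega$, Fourier inversion gives
\[
u=\int_{S^1}u^\omega\,d\omega,\qquad u^\omega(t,x)=\int_{|\tau_0|\le2L}e^{it\tau_0}f_{\omega,\tau_0}(t-x\cdot\omega)\,d\tau_0 .
\]
Here $f_{\omega,\tau_0}$ is a constant multiple of the Fourier transform in $\rho$ of $|\rho|\tilde u$. Put $f_\omega=\int|f_{\omega,\tau_0}|d\tau_0$ and $g(\omega)=\int\|f_{\omega,\tau_0}\|_{L^2}d\tau_0$. Then $|u^\omega|\le f_\omega(t-x\cdot\omega)$. By Bernstein, Plancherel and Cauchy-Schwarz,
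\begin{equation}\label{pw}
\|f_\omega\|_{L^2}+\mu^{-1/2}\|f_\omega\|_{L^\infty}\ls g(\omega),\qquad\|g\|_{L^2(\kappa)}\ls\mu^{1/2}\|u_\kappa\|_H .
\end{equation}
Integrating first over the planes $\Sigma_{\omega,c}$, we obtain the basic inequality
\begin{equation}\label{pwflux}
\|f_\omega(t-x\cdot\omega)\,\Pi(-\omega)y\|_{L^2}\ls g(\omega)\|y\|_S .
\end{equation}

\begin{lemma}\label{Anorm}
Let $W$ have frequency $\ls\nu$, and let $\|W\|_A\le1$. Then for all $e\in S^1$, $x_0\in\R^2$ and $c\in\R$:
\begin{itemize}
\item[(i)] $\|W(t,x_0+te)\|_{L^2_t}\lx1$.
\item[(ii)] $\|Wy\|_{L^2(|t-x\cdot e-c|\le1/\nu)}\lx\|y\|_S$.
\item[(iii)] $\|Wu\|_{L^2}\lx\|u\|_H$ for every scalar piece $u$.
\end{itemize}
\end{lemma}
\begin{proof}
We may assume that $W$ is a piece of spatial frequency $\sim\mu$. Its part with directions within $\mu^{-1/2}$ of $e$ is bounded in $L^2L^\infty$ by Bernstein's inequality. This part therefore satisfies (i) and (ii). We expand the rest into plane waves. By (\ref{sector}) and (\ref{pw}), $\int_\kappa g\ls|\kappa|$ whenever $|\kappa|\gtrsim\mu^{-1/2}$. Hence
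\[
\int_{|\omega-e|>\mu^{-1/2}}\frac{g(\omega)}{|\omega-e|}\,d\omega\lx1 .
\]
Along the line in (i), $t-x\cdot\omega$ increases at the rate $\frac12|\omega-e|^2$. This proves (i). For (ii), the identity (\ref{two}) gives
\[
|y|\le2|\omega-e|^{-1}(|\Pi(-\omega)y|+|\Pi(-e)y|).
\]
We apply (\ref{pwflux}) to the first term. For the second we use $\|f_\omega\|_{L^\infty}\ls\nu^{1/2}g(\omega)$, and the fact that $\Pi(-e)y$ has $L^2$-norm $\ls\nu^{-1/2}\|y\|_S$ on the slab.

In (iii), conjugating a factor does not change $|Wu|$. So we may assume $\rho>0$ for both factors. Then $W_\kappa u_{\kappa'}$ has spatial Fourier support in a sector of opening $O(\theta)$ around $\kappa$. For fixed $\theta$ these products are almost orthogonal, and (\ref{B3}) and (\ref{sector}) give the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tri}]
For (ii), test with a piece $\varphi$ whose spatial frequencies lie in $\pm\Theta$. Its directions lie in two arcs of length $\mu^{-1/2}$. By (\ref{null}), (\ref{pwflux}) and (\ref{pw}),
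\[
\Big|\int\varphi\la\beta y,y\ra\Big|\ls\|g\|_{L^1}\|y\|_S\|y\|_{L^2}\ls\mu^{1/4}\|\varphi\|_H\|y\|_S^2 .
\]

For (i), we may assume that $W,z,v$ are pieces with modulations $L_0,L_1,L_2$, and that $W$ has frequency $\ls\lambda$ and spatial frequency $\sim\mu$. Normalize $\|z\|_X=\|v\|_X=1$. We have to bound the integral by $\lambda^{-1/2}\mathcal A$, where
\[
\mathcal A=\min\big(\|W\|_A,\ \mu^{3/4}L_1^{-1/4}\|W\|_H\big).
\]
Let $L=\max(L_1,L_2)$, and decompose $(z,v)$ at scale $(L/\lambda)^{1/2}$. On a pair of size $\gamma$, (\ref{null}) and (\ref{sharpz}) give $|\la\beta\tilde z(\zeta_1),\tilde v(\zeta_2)\ra|\ls\gamma\,\tilde z^\#(\zeta_1)\tilde v^\#(\zeta_2)$. After using this we may replace $\tilde W$ by $|\tilde W|$.

\medskip\noindent
{\bf Diagonal pairs.} Together they contribute at most $C(L/\lambda)^{1/2}\int Wz^\#\overline{v^\#}$. One of $z^\#,\overline{v^\#}$ has modulation $L$, and hence $L^2$-norm $\ls L^{-1/2}$. Call the other one $u$. Lemma \ref{Anorm}(iii) gives the bound $\lambda^{-1/2}\|W\|_A$.

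Alternatively, decompose $Wu$ as in (\ref{B3}). By (\ref{geo}), a pair of size $\theta$ contributes only if $L\ls\mu\max(\theta,\theta_0)^2$. The constant in (\ref{B3}) is then $\ls\mu^{3/4}L_1^{-1/4}$. Cauchy-Schwarz in the pairs gives the other bound.

\medskip\noindent
{\bf Separated pairs.} By Cauchy-Schwarz it suffices to consider one pair $(\kappa,\kappa')$, of size $\gamma$. Let $e\in\kappa$ and $\theta=\lambda\gamma/\mu$, so that $\theta\gtrsim(L_1/\mu)^{1/2}$. By (\ref{geo}), the frequencies of $W$ which contribute satisfy $|\zeta^2|\sim\mu^2\theta^2$ and $|\xi\cdot e^\perp|\ls\mu\theta$. Thus $L_0\gtrsim\mu\min(\theta^2,\theta)$, and only the part $W'$ of $W$ with directions within $O(\theta)$ of $\pm e$ matters.

If $\theta\le1$, then (\ref{B2}) and (\ref{sector}) give the bound
\[
\gamma(\mu/\gamma)^{1/2}(\mu\theta^2)^{-1/2}\|W'\|_H=\lambda^{-1/2}(\mu/\theta)^{1/2}\|W'\|_H\ls\lambda^{-1/2}\mathcal A .
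\]
If $\theta>1$, then (\ref{B1}) and (\ref{B2}) give the bound
\[
\gamma\min\big((\mu/\gamma)^{1/2},\mu L_1^{-1/2}\big)(\lambda\gamma)^{-1/2}\|W\|_H
\ls\lambda^{-1/2}\min(\mu^{1/2},\mu L_1^{-1/2})\|W\|_H .
\]
This is again $\ls\lambda^{-1/2}\mathcal A$, by (\ref{sector}) with $\kappa=S^1$ and by taking the geometric mean of the two terms.
\end{proof}

\section{An interaction estimate on null planes}
It remains to prove Proposition \ref{inter}. For $\omega\in S^1$ we write $z_\pm=\Pi(\pm\omega)z$ and $\|f\|_\omega=\sup_c\|f\|_{L^2(\Sigma_{\omega,c})}$. We put
\[
p=\tau+\xi\cdot\omega,\qquad\bar p=\tau-\xi\cdot\omega,\qquad q=\xi\cdot\omega^\perp ,
\]
and identify symbols with their multipliers. Functions of $(p,q)$ act on each plane $\Sigma_{\omega,c}$ separately, as Fourier multipliers in $(t,x')$. We have
\begin{equation}\label{pq}
\zeta^2=p\bar p-q^2,\qquad p=\tau_0-\tfrac12\rho\,|\omega(\zeta)-\omega|^2 .
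\end{equation}

We first give a criterion for the interaction bound. Condition (c) gains a power of the angle between the two high frequency factors. Conditions (a) and (b) lose the same power, but gain a power of $\nu/\lambda$. The proof takes the geometric mean.

\begin{lemma}\label{crit}
Let $z$ have frequency $\ls\nu\ls\lambda$, let $\|z\|_S\lx1$, and let $K\ge1$. Assume that for all $\omega\in S^1$ and $\ell\ge1$:
\begin{itemize}
\item[(a)] $\|1_{|p|\le\ell}\,qz_-\|_\omega\lx(K\nu\ell)^{1/2}$.
\item[(b)] $\|1_{|p|+q^2/\lambda\ge\ell}\,z_+\|_\omega\lx(\nu/\ell)^{1/2}$.
\item[(c)] If $(\kappa,\kappa')$ is a separated pair of size $\theta$ with $\omega\in\kappa$, and $u_1,u_2$ are scalar pieces of frequency $\sim\lambda$ and modulation $\ll\lambda\theta^2$ with directions in $\kappa,\kappa'$, then
\[
\Big|\int u_1u_2z_-\Big|+\theta\Big|\int u_1u_2z_+\Big|\lx\theta^{-1/2}\|u_1\|_H\|u_2\|_H .
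\]
\end{itemize}
Then $\|z\|_{\I_\lambda}\lx\min(\lambda,K\nu)^{1/4}$.
\end{lemma}
\begin{proof}
Let $\varphi,v$ be pieces of frequency $\sim\lambda$ with modulations $L_0,L_1$, and let $L=\max(L_0,L_1)$. Decompose them at scale $(L/\lambda)^{1/2}$. By Cauchy-Schwarz it suffices to consider one pair, of size $\theta$. Normalize $\|\varphi\|_H=1$ and $\|v\|_X=L_1^{1/4}$, and put $J=\int\varphi\la\beta v,z\ra$. Let $v^\flat$ have Fourier transform $\Pi(-\omega(\zeta))\tilde v$. By (\ref{sharpz}), for $\omega$ in either arc,
\begin{equation}\label{vbad}
\|\Pi(-\omega)v\|_H\ls\theta L_1^{1/4},\qquad\|v^\flat\|_H\ls(L_1/\lambda)^{1/2}L_1^{1/4}\ls\theta L_1^{1/4}.
\end{equation}

We show that $|J|\lx\lambda^{1/4}$ always, and that $|J|\lx(K\nu)^{1/4}$ if $\nu\ll\lambda$. For the second bound we may assume that $\varphi$ and $v$ have spatial frequency $\sim\lambda$. Otherwise either $J=0$, or $L_0\sim L_1\sim\lambda$ and
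\[
|J|\le\|\varphi\|_{L^2}\|v\|_{L^2}\|z\|_{L^\infty}\lx\lambda^{-3/4}\nu\ls\nu^{1/4}.
\]

We expand one factor $u$ into plane waves, and call the other factor $w$. We take $u=v$ if $L_0\gtrsim L_1$, and $u=\varphi$ if $L_0\ll L_1$. In both cases (\ref{pw}) gives
\[
\|g\|_{L^2}\|w\|_{L^2}\ls\lambda^{1/2}L^{-1/4}.
\]
For each $u^\omega$ we use (\ref{null}) with the same $\omega$. This splits $J=J_-+J_+$, where $J_\pm$ contains $z_\pm$. The wave $u^\omega$ has $q=0$, and its $p$ is bounded by the modulation of $u$. On the Fourier support of $u^\omega w$ we therefore have
\begin{equation}\label{supp}
p=-\tfrac12\rho\,|\omega(\zeta)-\omega|^2+O(L),\qquad q=\xi\cdot\omega^\perp,
\end{equation}
where $\zeta$ is the frequency of $w$. Let $E$ be a set containing all the points $(p,q)$ of these supports. We apply Cauchy-Schwarz on each plane, then in $c$, and then in $\omega$. With (\ref{vbad}) this gives
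\begin{equation}\label{J}
\begin{split}
|J_-|&\ls(\lambda\theta)^{1/2}L^{-1/4}\sup_\omega\|1_Ez_-\|_\omega,\\
|J_+|&\ls(\lambda\theta)^{1/2}L^{-1/4}\,\theta\sup_\omega\|1_Ez_+\|_\omega .
\end{split}
\end{equation}

\noindent
{\bf Separated pairs.} By (c), (\ref{null}) and (\ref{vbad}),
\[
|J|\lx\theta^{-1/2}L^{1/4}\ls\lambda^{1/4}.
\]
Let $\nu\ll\lambda$. In (\ref{supp}) we have $|p|\sim\lambda\theta^2$. So $J=0$ unless $\theta\ll1$, and then $|q|\sim\lambda\theta$. By (a) and (b), $\|1_Ez_-\|_\omega+\theta\|1_Ez_+\|_\omega\lx(K\nu/\lambda)^{1/2}$. Hence
\[
|J|\lx\theta^{1/2}L^{-1/4}(K\nu)^{1/2}.
\]
The geometric mean of the two bounds is $(K\nu)^{1/4}$.

\medskip\noindent
{\bf Diagonal pairs, estimate for $J_-$.} Now $\lambda\theta^2\sim L$, and (\ref{J}) gives $|J_-|\lx\lambda^{1/4}$. If $\nu\ll\lambda$, we decompose further into the regions $|q|\sim k$, with $k\in2^{\mathbf Z}$. By (\ref{supp}) this localizes $w$ as well. Since $w$ has spatial frequency $\sim\lambda$,
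\[
\int_{S^1}\|1_{|q|\sim k}w\|_{L^2}^2\,d\omega\ls\frac k\lambda\|w\|_{L^2}^2 .
\]
We also have $|p|\ls L$. So (a) and the argument for (\ref{J}) give
\[
|J_-|\lx L^{-1/4}\sum_kk^{1/2}\min\big(1,(K\nu L)^{1/2}/k\big)\ls(K\nu)^{1/4}.
\]

\noindent
{\bf Diagonal pairs, estimate for $J_+$.} We show that $|J_+|\lx\nu^{1/2}\lambda^{-1/4}$, which is sufficient.

Let $L_0\ll L_1$. On the support of $\tilde v$ we have $\lambda L\sim|\zeta^2|\ls\lambda|p|+q^2$, and multiplication by $\varphi^\omega$ changes $p$ only by $O(L_0)$. So we may take $E=\{|p|+q^2/\lambda\gtrsim L\}$, and the bound follows from (b) and (\ref{J}).

Let $L_0\gtrsim L_1$. Then $J_+=\int\varphi\la\beta v^\flat,z\ra$. By (\ref{B1}) and (\ref{vbad}),
\begin{align*}
|J_+|&\ls(\nu\lambda\theta)^{1/2}\|\varphi\|_{L^2}\|v^\flat\|_{L^2}\|z\|_{L^\infty L^2}\\
&\lx(\nu\lambda\theta)^{1/2}L^{-1/2}\lambda^{-1/2}L^{1/4}\sim\nu^{1/2}\lambda^{-1/4}.\qedhere
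\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{inter}]
We verify the hypotheses of Lemma \ref{crit}. A function $f$ of frequency $\ls\nu$ satisfies the local Bernstein inequality
\begin{equation}\label{trace}
\|f\|_\omega\ls\nu^{1/2}\sup_c\|f\|_{L^2(|t-x\cdot\omega-c|\le1/\nu)} .
\end{equation}
Put $F=-i(\partial_t+\alpha\cdot\nabla)z$ and $\alpha'=\alpha\cdot\omega^\perp$. The matrix $\alpha'$ is unitary, and
\begin{equation}\label{sys}
F_+=pz_++q\alpha'z_-,\qquad F_-=\bar pz_-+q\alpha'z_+ .
\end{equation}
We shall use the two bounds
\begin{align}
\|F\|_\omega&\lx\nu,\label{F1}\\
\|1_{|p|\le\ell}F_+\|_\omega&\lx(\nu\ell)^{1/2}.\label{F2}
\end{align}

Suppose that $\|z\|_S\lx1$ and that (\ref{F1}) holds. The second equation in (\ref{sys}) then gives
\begin{equation}\label{qz}
\|qz_+\|_\omega\lx\nu .
\end{equation}
This proves (b) in the region $q^2\ge\lambda\ell/2$. Suppose that (\ref{F2}) also holds, for all $\ell\ge1$. Then (a) holds with $K=1$. Indeed, for $|q|\le(\nu\ell)^{1/2}$ it follows from the flux bound. For $|q|>(\nu\ell)^{1/2}$ it follows from the first equation in (\ref{sys}), together with (\ref{F2}) and (\ref{qz}). The first equation now gives
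\begin{equation}\label{pz}
\ell\,\|1_{|p|\sim\ell}z_+\|_\omega\ls\|1_{|p|\ls\ell}F_+\|_\omega+\|1_{|p|\ls\ell}\,qz_-\|_\omega\lx(\nu\ell)^{1/2},
\end{equation}
and dyadic summation gives the rest of (b).

In the situation of (c), (\ref{geo}) and (\ref{pq}) show that $u_1u_2$ has Fourier support in the region
\begin{equation}\label{box}
|p|\ls\lambda\theta^2,\qquad|q|\ls\lambda\theta,\qquad|\bar p|\ls\lambda,\qquad|\zeta^2|\sim\lambda^2\theta^2 .
\end{equation}

\noindent
{\bf Proof of (i) and (ii).} Only frequencies $\ls\lambda$ contribute to $\I_\lambda$. So it suffices to verify (a), (b), (c) for a piece $z$ of frequency $\sim\nu\ls\lambda$ and modulation $K$, with $\|z\|_X=1$. We have $\|F\|_{L^2}\ls\nu^{1/2}$, so (\ref{F1}) holds by (\ref{trace}).

On the part of the support where $|p|\ls\ell$, (\ref{pq}) gives
\begin{equation}\label{angle}
|\omega(\zeta)-\omega|^2\ls(\ell+K)/\nu .
\end{equation}
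(If $|\rho|\ll\nu$, then $K\sim\nu$ and this is trivial.) Hence $q^2\ls\nu(\ell+K)$ there, which proves (a).

If $\ell\ls K$, then (b) follows from (\ref{trace}) and $\|z\|_{L^2}\ls K^{-1/2}$. If $\ell\gtrsim K$, we use the consequence
\[
|\tilde F_+|\ls K|\tilde z|+\nu|\omega(\zeta)-\omega|\,|\Pi(-\omega(\zeta))\tilde z|
\]
of (\ref{symbol}). With (\ref{angle}) it gives $\|1_{|p|\ls\ell}F_+\|_{L^2}\ls\ell^{1/2}$, and hence (\ref{F2}) for these $\ell$. Since $q^2\ls\nu\ell$ in this case, (\ref{pz}) holds for these $\ell$ too. With (\ref{qz}) this proves (b).

The integrals in (c) vanish unless $\nu K\gtrsim\lambda^2\theta^2$, which implies $K\gtrsim\lambda\theta^2$. By (\ref{angle}) and (\ref{sharpz}), in the region (\ref{box}) we then have
\[
|\tilde z_-|+\theta|\tilde z_+|\ls(K/\nu)^{1/2}\tilde z^\# .
\]
The right hand side has $L^2$-norm $\ls\nu^{-1/2}$. So (c) follows from (\ref{B2}).

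\medskip\noindent
{\bf Proof of (iii).} By Lemma \ref{flux}, $\|z\|_X\lx1$. So (\ref{F1}) and (c) hold by summing over pieces, and it remains to prove (\ref{F2}). We have $iF=G\mp z$. By (\ref{trace}), a term which is bounded in $L^2$ satisfies (\ref{F1}) and (\ref{F2}). We may therefore replace $F$ by a function $G$ of frequency $\ls\nu$ with $\|G\|_{S_0'}\ls1$. By Bernstein's inequality in $t$, it suffices to show that
\[
\int_{\Sigma_{\omega,c}}|G_+|\,k(x')\,dt\,dx'\ls\nu^{1/2}\qquad\text{for }k\ge0,\ \|k\|_{L^2}\le1 .
\]
Write $G=j*G$, with an $L^1$-normalized Schwartz kernel $j$ at scale $1/\nu$. The left hand side is at most $\int|G_+|h$, where $h$ is the convolution of $|j(-\,\cdot)|$ with the measure $k\,dt\,dx'$ on the plane. The function $h$ is constant along the direction $(1,\omega)$, and $\|h(t)\|_{L^2}\ls\nu^{1/2}$.

Put $w=hG_+/|G_+|$, with $w=0$ where $G_+=0$. For $\omega'\ne\omega$, (\ref{two}) gives
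\[
|\Pi(-\omega')w|^2\le\tfrac12(1-\omega\cdot\omega')h^2 .
\]
The projection of $\Sigma_{\omega',c'}$ to $t=0$ along $(1,\omega)$ has Jacobian $1-\omega\cdot\omega'$. Hence $\|w\|_{S_0}\ls\nu^{1/2}$, and $\int|G_+|h=\int|\la G,w\ra|\ls\nu^{1/2}$.

\medskip\noindent
{\bf Proof of (iv).} Now $iF=P(W\beta y)\mp z$, and $z$ is bounded in $L^2$. The operator $P$ is an average of translations, so it does not affect the following bounds. The estimate (\ref{F1}) follows from (\ref{trace}) and Lemma \ref{Anorm}(ii). Since $(W\beta y)_+=W\beta y_-$, Lemma \ref{Anorm}(i) gives, on each plane,
\[
\|(W\beta y)_+\|_{L^2_{x'}L^1_t}\le\|W\|_{L^\infty_{x'}L^2_t}\|y_-\|_\omega\lx\nu^{1/2}.
\]
This implies (\ref{F2}).

To prove (c) we normalize $\|u_1\|_H=\|u_2\|_H=1$ and solve (\ref{sys}):
\[
\zeta^2z_-=pF_--q\alpha'F_+,\qquad\zeta^2z_+=\bar pF_+-q\alpha'F_- .
\]
In the variables $(p/(\lambda\theta^2),\,q/(\lambda\theta),\,\bar p/\lambda)$, the region (\ref{box}) is a fixed compact set which does not meet the cone. Insert a smooth cutoff to this set. Then $z_-$ and $\theta z_+$ become sums of convolutions of $F_+$ and $\theta F_-$ with kernels of $L^1$-norm $\ls(\lambda\theta)^{-1}$.

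By (\ref{B2}), the term $z$ in $F$ contributes $\ls(\lambda\theta)^{-1}(\lambda/\theta)^{1/2}\ls\theta^{-1/2}$. The other term contributes at most a constant times the supremum, over simultaneous translates of $W$ and $y$, of
\begin{equation}\label{quartic}
(\lambda\theta)^{-1}\int|u_1||u_2||W|\,(|y_-|+\theta|y|).
\end{equation}
Put $y^\kappa=\inf_{e\in\kappa}|\Pi(-e)y|$, and define $y^{\kappa'}$ in the same way. Since the arcs are separated, (\ref{two}) gives the pointwise bound
\[
|y_-|+\theta|y|\ls y^\kappa+y^{\kappa'} .
\]
Expanding $u_1$ into plane waves and using (\ref{pwflux}) and (\ref{pw}), we obtain
\[
\|u_1y^\kappa\|_{L^2}\ls\|g\|_{L^1(\kappa)}\|y\|_S\ls(\lambda\theta)^{1/2}\|y\|_S .
\]
Lemma \ref{Anorm}(iii) gives $\|Wu_2\|_{L^2}\lx\|W\|_A$. For the term $y^{\kappa'}$ we interchange $u_1$ and $u_2$. Thus (\ref{quartic}) is
\[
\lx(\lambda\theta)^{-1/2}\|W\|_A\|y\|_S\le(\nu/\lambda)^{1/2}\theta^{-1/2}\ls\theta^{-1/2}.
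\]
This proves (c), and completes the proof.
\end{proof}

\end{document}
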